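\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\operatorname{PV}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Kinetic Schauder estimates from Duhamel's formula at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of the interior Schauder estimates for kinetic Fokker--Planck equations, at every order, and for kinetic integro-differential equations, in divergence and non-divergence form. Once the coefficients are frozen at a point, Duhamel's formula writes the solution as an integral of rescaled smooth functions. The integral of their Taylor polynomials is the expansion of the solution at that point. The proof is constructive and self-contained. The non-local estimate requires $2s+\alpha$ not to be an integer: at integers we show that it is false, and that it holds with a logarithm.
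\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem formulation}
Write $z=(t,x,v)\in\R\times\R^d\times\R^d$ and $\T=\partial_t+v\cdot\nabla_x$. This paper concerns the interior regularity for the kinetic Fokker--Planck equations
\begin{align}
\T f&=\nabla_v\cdot(A\nabla_vf)+B\cdot\nabla_vf+cf+h,\label{eq:div}\\
\T f&=A:\nabla_v^2f+B\cdot\nabla_vf+cf+h,\label{eq:nondiv}
\end{align}
and for their non-local counterpart of order $2s\in(0,2)$,
\begin{equation}\label{eq:nonloc}
\T f=\cL f+h,\qquad \cL f(z)=\PV\int_{\R^d}\big[f(t,x,v+w)-f(t,x,v)\big]K_z(w)\dd w .
\end{equation}
For the first two equations we put $s=1$. Each class of equations is preserved by the dilations and the left translations
\[
z_r=(r^{2s}t,r^{1+2s}x,rv),\qquad z_0\circ z=(t_0+t,\,x_0+x+tv_0,\,v_0+v).
\]
The corresponding gauge and cylinders are
\[
\|z\|=\max\big\{|t|^{\frac1{2s}},|x|^{\frac1{1+2s}},|v|\big\},\qquad Q_r=[-r^{2s},0]\times B_{r^{1+2s}}\times B_r,\qquad Q_r(z_0)=z_0\circ Q_r .
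\]
The kinetic H\"older spaces $C^\beta_\ell$ are recalled in Definition~\ref{def:holder}.

As in \cite{IM,IS,L}, solutions are classical. By this we mean that $f$ is continuous, that the derivative $\T f$ along the lines of free transport exists, and that the equation holds at every point of $Q_1$. In the local case $\nabla_vf$ and $\nabla_v^2f$ are continuous. In the non-local case $f(t,x,\cdot)$ is $C^{2s+\eps}$ for some $\eps>0$, locally uniformly in $Q_1$, so that $\cL f$ makes sense. The norms to be estimated are not assumed to be finite.

\subsection{Assumptions and result: the local case}
Our main purpose is to give a simple proof of the following theorem of Loher.

\begin{theorem}[{\cite[Theorem 1.1]{L}}]\label{thm:local}
Let $\alpha\in(0,1)$ and let $m\ge3$ be an integer. Assume that $A,B,c,h\in C^{m-3+\alpha}_\ell(Q_1)$ and that $A\xi\cdot\xi\ge\lambda_0|\xi|^2$ for some $\lambda_0>0$. Let $f$ solve \eqref{eq:nondiv} in $Q_1$, or let it solve \eqref{eq:div} with $\nabla_vA\in C^{m-3+\alpha}_\ell(Q_1)$. Then
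\[
\|f\|_{C^{m-1+\alpha}_\ell(Q_{1/4})}\le C\big(\|f\|_{L^\infty(Q_1)}+\|h\|_{C^{m-3+\alpha}_\ell(Q_1)}\big).
\]
The constant depends only on $d,m,\alpha,\lambda_0$ and on upper bounds for the norms of $A,B,c$ (and of $\nabla_vA$, for \eqref{eq:div}) in $C^{m-3+\alpha}_\ell(Q_1)$.
\end{theorem}

\subsection{Assumptions and result: the non-local case}
We measure a kernel $k$, of either sign, by
\[
\|k\|_*=\sup_{r>0}\Big(r^{2s-2}\int_{B_r}|w|^2|k(w)|\dd w+r^{2s-1}\Big|\PV\int_{B_r}w\,k(w)\dd w\Big|\Big).
\]
For $z_0$ and $z_0\circ z$ in $Q_1$ we assume
\begin{equation}\label{eq:K}
K_{z_0}\ge0,\qquad \|K_{z_0}\|_*\le\Lambda_0,\qquad \|K_{z_0\circ z}-K_{z_0}\|_*\le A_0\|z\|^\alpha .
\end{equation}
We also assume coercivity: for real $\varphi\in C_c^\infty(B_1)$ with $\|\varphi\|_{L^2}\le1$,
\begin{equation}\label{eq:coer}
\lambda_0\iint_{\R^d\times\R^d}\frac{|\varphi(v)-\varphi(v')|^2}{|v-v'|^{d+2s}}\dd v\dd v'\le-\int\varphi\,\cL\varphi\dd v+\Lambda_0 .
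\end{equation}
It is enough that \eqref{eq:coer} holds either for $\cL$ itself at each $(t,x)\in[-1,0]\times B_1$, or for each operator with a frozen kernel $K_{z_0}$, $z_0\in Q_1$.

\begin{theorem}[{\cite[Theorem 1.6]{IS}, \cite[Theorems 1.4 and 1.5]{L}}]\label{thm:nonlocal}
Let $0<s<1$, $0<\gamma<\min(1,2s)$ and $\alpha=\frac{2s}{1+2s}\gamma$, with $2s+\alpha\notin\{1,2\}$. Assume \eqref{eq:K} and \eqref{eq:coer}. If $f\in C^\gamma_\ell([-1,0]\times B_1\times\R^d)$ solves \eqref{eq:nonloc} in $Q_1$, then
\[
\|f\|_{C^{2s+\alpha}_\ell(Q_{1/2})}\le C\big(\|f\|_{C^\gamma_\ell([-1,0]\times B_1\times\R^d)}+\|h\|_{C^\alpha_\ell(Q_1)}\big),
\]
where $C=C(d,s,\gamma,\lambda_0,\Lambda_0,A_0)$.
\end{theorem}

\begin{remark}
Up to the values of the constants, our hypotheses follow from those of either non-local theorem of \cite{L}. In non-divergence form the kernels are even, so the first moments in $\|\cdot\|_*$ vanish. In divergence form the bounds on the first moments are assumed there, except for that of $K_{z_0}$ when $s<\frac12$, which follows from the second moments by summing over dyadic annuli. The kinetic distance used there satisfies $d_\ell(z_0,z_0\circ z)\le\|z\|$. Coercivity is stated there on balls $B_r\subset B_{2r}$, and letting $r\to\infty$ gives \eqref{eq:coer}. We do not need the bound on $\PV\int(K(v,v')-K(v',v))\dd v'$ assumed in \cite[Theorem 1.5]{L}.
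\end{remark}

\begin{remark}
The condition $2s+\alpha\notin\{1,2\}$ does not appear in \cite{L}, but it is necessary. At these two values the estimate fails already for the fractional Laplacian. Appendix~\ref{app} gives the counterexample and proves the estimate with a logarithmic loss. The same restriction is familiar for elliptic equations \cite[Proposition 2.5.2]{FR}.
\end{remark}

\subsection{Contribution}
The contribution is the proof. It uses a weighted $L^1$ bound for the fundamental solution, Taylor's formula, and the equivalence of norms on a space of polynomials. Both theorems come from the same inequality, Proposition~\ref{prop:pointwise}, whose proof is one integral over scales.

The simplification comes from asking for regularity at a single point. The error made by freezing the coefficients vanishes at that point, so its H\"older seminorm there is controlled by a lower norm of $f$. We therefore never need to know that $\cL$ maps one kinetic H\"older space into another. Nor do we need Campanato spaces, hypoelliptic energy estimates, commutator estimates, singular integrals, a Liouville theorem or a blow-up. Regularity in $t$ and $x$ is obtained together with regularity in $v$.

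Of a frozen kernel we use only the size $\|K_{z_0}\|_*$ and a lower bound on the symbol. In \cite[Section 6]{L} it is taken to be a multiple of $|w|^{-d-2s}$, which the hypotheses do not imply. We do not treat the extensions to more commutators and to Dini coefficients in \cite[Appendix A]{L}.

\subsection{Previous literature}
In the local case, estimates of order $2+\alpha$ are due to Imbert and Mouhot \cite{IM}, who adapt Safonov's method, and to Henderson and Snelson \cite{HS}, who estimate convolutions with the fundamental solution and also reach order $3+\alpha$. For Kolmogorov operators, and for coefficients that are only Dini continuous or rough in time, see \cite{Lu,PRS,DY,LPP}. Loher \cite{L} treats all orders by Campanato's method. In the non-local case, Imbert and Silvestre \cite{IS} argue by blow-up and a Liouville theorem, and the statement in divergence form is from \cite{L}.

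The closest work in method is that of Hao, Wu and Zhang \cite{HWZ}. They too apply Duhamel's formula with coefficients frozen at one point, as is also done in \cite{CHM}. They combine it with Littlewood--Paley blocks and commutator estimates, and obtain global bounds in $(x,v)$ that are uniform in time.

The separate ingredients below are not new. Pointwise H\"older classes, and their use for variable coefficients, go back to Calder\'on and Zygmund \cite{CZ}; see also Caffarelli \cite{Ca}. Subtracting a Taylor polynomial at each scale of a kernel is the mechanism of Hairer's Schauder theorem \cite[Section 5]{Ha}. The separation of small and large jumps in Lemma~\ref{lem:kernel} is standard for L\'evy processes \cite{SSW,Ma}. The tail estimate \eqref{eq:tail}, which explains the relation between $\alpha$ and $\gamma$, is from \cite{IS}, as is the comparison of neighbouring polynomials in Section~\ref{sec:local}. Lemma~\ref{lem:absorb} is a form of the absorption argument of \cite{GG}.

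\subsection{Strategy}
Freeze the coefficients at the origin and cut off the solution. The result $u$ solves a constant coefficient equation with a source $g$. Suppose that $|g(z)|\le\|z\|^\sigma$, and put $\beta=\sigma+2s$. Substituting $\tau=-\rho^{2s}$ for the time variable in Duhamel's formula gives
\[
u(z)=2s\int_0^1\rho^\beta\,W_\rho(z_{1/\rho})\frac{\dd\rho}\rho ,
\]
where $W_\rho$ is the solution of a homogeneous equation started at time $-1$. Near the origin $W_\rho$ is more regular than $C^\beta_\ell$, and far from it $W_\rho$ grows more slowly than $\|z\|^\beta$. Its Taylor polynomial $\pi_\rho$ of degree less than $\beta$ therefore satisfies $|W_\rho-\pi_\rho|\lesssim\min(\|z\|^{\beta-\eps},\|z\|^{\beta+\eps})$. Integration in $\rho$ yields a polynomial $p$ with $|u-p|\lesssim\|z\|^\beta$. It then remains to estimate $g$ at the origin and to absorb a lower norm of $f$.

Sections~\ref{sec:prelim} and~\ref{sec:tools} contain the elementary tools, and Section~\ref{sec:pointwise} the argument just described. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local} and Theorem~\ref{thm:nonlocal} in Section~\ref{sec:nonlocal}. For Theorem~\ref{thm:local} alone, everything that concerns $s<1$ can be skipped.

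\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\lesssim_\delta b$ for $a\le C\delta^{-C}b$. Here $C$ depends only on the quantities allowed in the theorem being proved, and on the exponents and orders of derivatives in use. We denote by $D$ the bracket on the right-hand side of that theorem, and assume that it is finite. Functions are extended by zero outside their domains. We put
\[
f_{z_0}(z)=f(z_0\circ z),\qquad H=\{z:t\le0\},\qquad V=\{(0,0,v):v\in\R^d\}.
\]
The degree of the monomial $t^ix^jv^l$ is always its kinetic degree $2si+(1+2s)|j|+|l|$. From the group law, there is $c_s>0$ such that
\begin{equation}\label{eq:inclusion}
Q_\delta(z_0)\subset Q_{\rho'}\quad\text{if}\quad z_0\in Q_\rho,\quad \tfrac14\le\rho<\rho'\le1,\quad\delta\le c_s(\rho'-\rho)^{1+\frac1{2s}} .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Pointwise norms and kinetic H\"older spaces}
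\begin{definition}\label{def:holder}
For $\beta>0$ and $E\subset H$, let $[f]_{\beta,E}$ be the infimum of all $N$ such that $|f-p|\le N\|z\|^\beta$ on $E$ for some polynomial $p$ of degree less than $\beta$. Put $\|f\|_{\beta,E}=\sup_E|f|+[f]_{\beta,E}$ and $\|f\|_\beta=\|f\|_{\beta,H}$. The kinetic H\"older norm of \cite{IM,L} is
\[
\|f\|_{C^\beta_\ell(\Omega)}=\sup_\Omega|f|+\sup_{z_0\in\Omega}\,[f_{z_0}]_{\beta,\,H\cap(z_0^{-1}\circ\Omega)} .
\]
\end{definition}

To prove either theorem it is thus enough to bound $\|f_{z_0}\|_\beta$ for $z_0$ in the smaller cylinder. The next lemma serves both for localisation and for interpolation.

\begin{lemma}\label{lem:poly}
Let $0<\kappa\le\beta$ and $0<\eps\le1$, and let $E$ be $H$ or $V$. Suppose that $|f|\le F$ on $E$ and $|f-p|\le N\|z\|^\beta$ on $E\cap Q_\eps$, where $\deg p<\beta$ and $p=p(v)$ if $E=V$. Then the coefficients of $p$ of degree $n$ are $\lesssim\eps^{-n}(F+N\eps^\beta)$, and
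\[
\|f\|_{\kappa,E}\lesssim\eps^{-\kappa}F+\eps^{\beta-\kappa}N .
\]
\end{lemma}
\begin{proof}
We have $|p|\le F':=F+N\eps^\beta$ on $E\cap Q_\eps$. Scaling and the equivalence of norms in finite dimension bound the coefficients. Let $p'$ be the part of $p$ of degree less than $\kappa$. Where $\|z\|<\eps$, both $|f-p|$ and $|p-p'|$ are $\lesssim F'(\|z\|/\eps)^\kappa$. Where $\|z\|\ge\eps$, the same bound holds for $|f|$ and $|p'|$.
\end{proof}

In particular, for a function $a$ on $Q_1$,
\begin{equation}\label{eq:data}
\|a_{z_0}\|_\kappa\lesssim\|a\|_{C^\beta_\ell(Q_1)}\qquad(z_0\in Q_{7/8},\ 0<\kappa\le\beta).
\end{equation}

\begin{remark}
In \cite{IS} the expansion at $z_0$ is also required at later points $z_1=z_0\circ z$. This follows from bounds on $\|f_{z_0}\|_\beta$ and $\|f_{z_1}\|_\beta$. If $p_0,p_1$ are the two polynomials, then $p_0(\zeta)-p_1(z^{-1}\circ\zeta)=O(\|z\|^\beta)$ for $\zeta\in Q_{\|z\|}$. By the equivalence of norms this also holds at $\zeta=z$, where the difference is $p_0(z)-f(z_1)$.
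\end{remark}

\subsection{Absorption}
The lower norm that we absorb involves only the velocity variable:
\[
M(z)=\|f_z\|_{\kappa,V},\qquad\text{where }\kappa=2\text{ if }s=1,\quad 2s<\kappa<\min(2,2s+\alpha)\text{ if }s<1 .
\]

\begin{lemma}\label{lem:absorb}
Let $\beta>\kappa$. Suppose that $|f|\le D$, that $M$ is bounded on $Q_{3/4}$, and that
\begin{equation}\label{eq:key}
\|f_{z_0}\|_\beta\lesssim_\delta D+\sup_{Q_\delta(z_0)}M
\end{equation}
whenever $Q_\delta(z_0)\subset Q_{3/4}$. Then $\|f_{z_0}\|_\beta\lesssim D$ for all $z_0\in Q_{1/2}$.
\end{lemma}
\begin{proof}
Put $S(\rho)=\sup_{Q_\rho}M$ and let $\frac12\le\rho<\rho'\le\frac34$. By Lemma~\ref{lem:poly}, \eqref{eq:key} and \eqref{eq:inclusion}, for all $0<\eps\le1$,
\[
S(\rho)\le C\eps^{\beta-\kappa}(\rho'-\rho)^{-C}\big(S(\rho')+D\big)+C\eps^{-\kappa}D .
\]
Given $\vartheta\in(0,1)$, choose $\eps$ so that the coefficient of $S(\rho')$ is $\vartheta$. Then $S(\rho)\le\vartheta S(\rho')+C_\vartheta(\rho'-\rho)^{-b}D$, with $b$ independent of $\vartheta$. Take $\vartheta=2^{-b-1}$ and $\rho'=\frac12(\rho+\frac34)$. The finite number $\Theta=\sup_{1/2\le\rho<3/4}(\frac34-\rho)^bS(\rho)$ then satisfies $\Theta\le\frac12\Theta+CD$. Hence $S(\frac58)\lesssim D$, and \eqref{eq:key} gives the claim.
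\end{proof}

\subsection{Integral operators}
Let $s<1$, and let $\cL_k$ be the operator in \eqref{eq:nonloc} with a fixed kernel $k$. For $0\le a<2s<\kappa\le2$, summation over dyadic annuli gives
\begin{equation}\label{eq:moments}
\int_{B_1}|w|^\kappa|k|\dd w+\int_{\R^d\setminus B_1}|w|^a|k|\dd w\lesssim\|k\|_* .
\end{equation}
Suppose that $|\varphi(w)|\le N(1+|w|)^a$ on $\R^d$, and that $|\varphi(w)-\varphi(0)-e\cdot w|\le N|w|^\kappa$ on $B_1$ with $|e|\le N$. Subtracting and adding $e\cdot w$ on $B_1$, we find
\begin{equation}\label{eq:op}
|\cL_k\varphi(0)|\lesssim\|k\|_*N .
\end{equation}
In particular,
\begin{equation}\label{eq:opM}
|\cL_kf(z)|\lesssim\|k\|_*\|f_z\|_{\kappa,V} .
\end{equation}
The local counterpart, for $f$ twice differentiable in $v$, is
\begin{equation}\label{eq:opMloc}
|\partial_v^jf(z)|\lesssim\|f_z\|_{2,V}\qquad(|j|\le2).
\end{equation}

\section{Toolbox}\label{sec:tools}

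\subsection{Constant coefficients}
We consider operators $\cL_0$ of the following form. If $s=1$, then $\cL_0=\sum_{|j|\le2}a_j\partial_v^j$ with real constants $|a_j|\le\Lambda$. If $s<1$, then $\cL_0=\cL_K$ with $K\ge0$ and $\|K\|_*\le\Lambda$. Define the symbol $\psi$ by $\cL_0e^{i\xi\cdot v}=-\psi(\xi)e^{i\xi\cdot v}$. We call $\cL_0$ \emph{admissible} if, with $\lambda>0$,
\begin{equation}\label{eq:symbol}
\Re\psi(\xi)\ge\lambda|\xi|^{2s}-\Lambda .
\end{equation}
For $0<\rho\le1$, the operator $\cL_0^\rho$ with symbol $\rho^{2s}\psi(\xi/\rho)$ is admissible with the same constants. Indeed, its coefficients are $\rho^{2-|j|}a_j$, or its kernel is $\rho^{d+2s}K(\rho w)$. A superscript $\rho$ marks objects built from $\cL_0^\rho$.

In this section and the next, $\cL_0$ is admissible, constants may depend on $\lambda$ and $\Lambda$, and
\[
\sigma>0,\qquad\beta=\sigma+2s\notin\N .
\]
If $s<1$ we take $\sigma=\alpha$, so that
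\begin{equation}\label{eq:range}
\sigma<1,\qquad\sigma+\frac\sigma{2s}=\gamma<2s .
\end{equation}

\subsection{The fundamental solution}
Put $\Phi_\tau(\eta,\xi)=\exp\big(-\int_0^\tau\psi(\xi-\theta\eta)\dd\theta\big)$. A change of variable gives
\begin{equation}\label{eq:scale}
\Phi_{\rho^{2s}\tau}(\eta,\xi)=\Phi^\rho_\tau(\rho^{1+2s}\eta,\rho\xi).
\end{equation}

\begin{lemma}\label{lem:kernel}
For $0<\tau\le1$ there is a smooth function $\Gamma_\tau$ with $\Phi_\tau(\eta,\xi)=\iint e^{i(\eta\cdot y+\xi\cdot w)}\Gamma_\tau(y,w)\dd y\dd w$, and for every $n\ge0$,
\[
\iint|\nabla^n\Gamma_\tau(y,w)|\,(1+|y|+|w|)^\sigma\dd y\dd w\lesssim\tau^{-n(1+\frac1{2s})} .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:scale} it suffices to treat $\tau=1$. By homogeneity and compactness of the unit sphere,
\[
\int_0^1|\xi-\theta\eta|^{2s}\dd\theta\gtrsim(|\eta|+|\xi|)^{2s} .
\]
So if a smooth symbol $\psi_1$ satisfies \eqref{eq:symbol} and $|\nabla^n\psi_1|\lesssim(1+|\xi|)^2$ for each $n$, then $\exp(-\int_0^1\psi_1(\xi-\theta\eta)\dd\theta)$ is a Schwartz function with controlled seminorms. If $s=1$ we take $\psi_1=\psi$ and are done.

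If $s<1$ we take $\psi_1(\xi)=\psi(\xi)+\int_{|w|\ge1}e^{i\xi\cdot w}K\dd w$. It differs from $\psi$ by a bounded function, so \eqref{eq:symbol} persists with a larger $\Lambda$. The bounds on its derivatives follow from
\[
\psi_1(\xi)=\int_{B_1}(1-e^{i\xi\cdot w}+i\xi\cdot w)K\dd w-i\xi\cdot\PV\int_{B_1}wK\dd w+\int_{|w|\ge1}K\dd w .
\]
Thus $\Gamma_1$ is the convolution of a Schwartz function with the measure $\sum_{l\ge0}\nu^{*l}/l!$, where $\nu$ is the image of $K(w)\dd w\dd\theta$ on $\{|w|\ge1,\ 0\le\theta\le1\}$ under $(w,\theta)\mapsto(-\theta w,w)$. The weight $\varpi=(1+|y|+|w|)^\sigma$ is submultiplicative, so its integral against this measure is at most $\exp\int\varpi\dd\nu$. This is bounded by \eqref{eq:moments}, because $\sigma<2s$.
\end{proof}

Define
\[
P_\tau\phi(x,v)=\iint\phi(x-\tau v+y,\,v+w)\,\Gamma_\tau(y,w)\dd y\dd w,\qquad\omega(x,v)=1+|x|^{\frac1{1+2s}}+|v| .
\]

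\begin{lemma}\label{lem:semigroup}
\textup{(i)} If $|\phi|\le\omega^\sigma$ and $0<\tau\le1$, then
\[
|\nabla_{x,v}^nP_\tau\phi|\lesssim\tau^{-n(1+\frac1{2s})}\omega^\sigma,\qquad\partial_\tau P_\tau\phi=(\cL_0-v\cdot\nabla_x)P_\tau\phi .
\]
\textup{(ii)} Let $u$ be continuous on $H$ and vanish outside $Q_{3/4}$. Suppose that $\T u$ exists, that $\T u$ and $z\mapsto\|u_z\|_{\kappa,V}$ are bounded, and, if $s=1$, that $u$ is $C^2$ in $v$. Put $g=\T u-\cL_0u$. Then
\begin{equation}\label{eq:duhamel}
u(t,\cdot)=\int_{-1}^tP_{t-\tau}\,g(\tau,\cdot)\dd\tau\qquad(-1\le t\le0).
\end{equation}
\end{lemma}
\begin{proof}
(i) After a change of variables the derivatives fall on $\Gamma_\tau$. The bound then follows from Lemma~\ref{lem:kernel} and from $\omega(x-\tau v+y,v+w)\lesssim\omega(x,v)(1+|y|+|w|)$. For plane waves,
\begin{equation}\label{eq:wave}
P_\tau e^{i(\eta\cdot x+\xi\cdot v)}=\Phi_\tau(\eta,\xi)\,e^{i(\eta\cdot x+(\xi-\tau\eta)\cdot v)},
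\end{equation}
which solves the equation. So the equation holds for $\phi\in C_c^\infty$. Integrated in $\tau$, it extends to all $|\phi|\le\omega^\sigma$ by dominated convergence, using the derivative bounds and \eqref{eq:op}. The integrated equation shows that the derivatives in $(x,v)$ are continuous in $\tau$, so we may differentiate it.

(ii) By \eqref{eq:opM} or \eqref{eq:opMloc}, $g$ is bounded. It is integrable in $(x,v)$ uniformly in $t$, since $u$ has compact support and $K$ is integrable at infinity. Fix $t$, and let a hat denote the Fourier transform in $(x,v)$. The transform of $u(\tau,x-(t-\tau)v,v)$ is $Y(\tau)=\hat u(\tau,\eta,\xi+(t-\tau)\eta)$. Hence $Y(-1)=0$ and
\[
Y'(\tau)=-\psi(\xi+(t-\tau)\eta)\,Y(\tau)+\hat g(\tau,\eta,\xi+(t-\tau)\eta).
\]
By \eqref{eq:wave}, the formula for the solution of this linear equation is the Fourier transform of \eqref{eq:duhamel}. Both sides of \eqref{eq:duhamel} are continuous in $(x,v)$, so it holds everywhere.
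\end{proof}

\section{The pointwise inequality}\label{sec:pointwise}

\subsection{One scale}
\begin{lemma}\label{lem:onescale}
There is $\eps=\eps(s,\sigma)>0$ with the following property. Let $|\phi|\le\omega^\sigma$. Put $W(t,\cdot)=P_{1+t}\phi$ for $-1<t\le0$, and $W=0$ for $t\le-1$. Then there is a polynomial $\pi$ of degree less than $\beta$, with coefficients $\lesssim1$, such that
\begin{equation}\label{eq:onescale}
|W(z)-\pi(z)|\lesssim\min\big(\|z\|^{\beta-\eps},\|z\|^{\beta+\eps}\big)\qquad(z\in H).
\end{equation}
\end{lemma}
\begin{proof}
Let $r_0^{2s}=\frac12$. Outside $Q_{r_0}$ we have $|W|\lesssim\omega^\sigma\lesssim\|z\|^\sigma$, and both $\sigma$ and $\deg\pi$ are less than $\beta$. So we need only expand $W$ in $Q_{r_0}$ to an order greater than $\beta$. From now on $t\ge-\frac12$.

Let $s=1$. By Lemma~\ref{lem:semigroup}(i), all derivatives of $W$ in $(x,v)$ are bounded on $Q_{r_0}$, and the equation then bounds all derivatives in $(t,x,v)$. Let $\pi$ consist of the terms of degree less than $\beta$ in the Taylor series of $W$ at the origin. Then $|W-\pi|\lesssim\|z\|^{\lceil\beta\rceil}$, and $\lceil\beta\rceil>\beta$.

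Let $s<1$. Now the time regularity is limited. By \eqref{eq:op}, if $a<2s$ and $|\nabla_v^nG|\lesssim\omega^a$ for $n\le2$, then $|\cL_0G|\lesssim\omega^a$. Lemma~\ref{lem:semigroup}(i) therefore gives $|\nabla_{x,v}^nW|\lesssim\omega^\sigma$ and $|\partial_t\nabla_{x,v}^nW|\lesssim\omega^{\sigma+1}$. By \eqref{eq:range} we can fix $\theta$ with $\frac\sigma{2s}<\theta<\min(1,2s-\sigma)$. The difference $G=W(t,\cdot)-W(0,\cdot)$ satisfies
\[
|\nabla_{x,v}^nG|\lesssim\omega^\sigma\min(1,|t|\omega)\le|t|^\theta\omega^{\sigma+\theta} .
\]
Since $\sigma+\theta<2s$, we may apply $\cL_0-v\cdot\nabla_x$ to $G$. This gives $|\partial_tW(t,x,v)-\partial_tW(0,x,v)|\lesssim|t|^\theta$ in $Q_{r_0}$. As $W(0,\cdot)$ and $\partial_tW(0,\cdot)$ are locally Lipschitz, integration in time yields
\[
W(z)=W(0,0,v)+t\,\partial_tW(0)+O\big(|x|+|t||v|+|t|^{1+\theta}\big).
\]
Let $\pi$ be $t\,\partial_tW(0)$ plus the Taylor polynomial of $W(0,0,v)$ of degree less than $\beta$. Then $|W-\pi|\lesssim\|z\|^{\lceil\beta\rceil}+\|z\|^{2s+1}+\|z\|^{2s+2s\theta}$, and all three exponents exceed $\beta$.
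\end{proof}

\subsection{All scales}
\begin{proposition}\label{prop:pointwise}
Let $u$ and $g$ be as in Lemma~\ref{lem:semigroup}\textup{(ii)}. Then $[u]_{\beta,Q_1}\lesssim\|g\|_\sigma$.
\end{proposition}
\begin{proof}
We may assume that $\|g\|_\sigma<1$. Write $g=q+e$, where $|e|\le\|z\|^\sigma$ and $q$ is a polynomial of degree less than $\sigma$. Its coefficients are bounded by Lemma~\ref{lem:poly}.

The contribution of $q$ to \eqref{eq:duhamel} is $U(t,\cdot)=\int_0^{1+t}P_\theta\,q(t-\theta,\cdot)\dd\theta$. If $s<1$, then $q$ is constant and $U=(1+t)q$. If $s=1$, the integrand is a polynomial in $t,x,v,\theta$ and the moments of $\Gamma_\theta$. Up to constant factors these moments are derivatives of $\Phi_\theta$ at the origin, hence smooth in $\theta\in[0,1]$, and all derivatives of $U$ are bounded on $Q_1$. In both cases $[U]_{\beta,Q_1}\lesssim1$.

In the contribution of $e$, substitute $\tau=-\rho^{2s}$. The function $\phi_\rho(x,v)=\rho^{-\sigma}e\big((-1,x,v)_\rho\big)$ satisfies $|\phi_\rho|\le\omega^\sigma$. Let $W_\rho$ and $\pi_\rho$ be given by Lemma~\ref{lem:onescale} for $\phi_\rho$ and the operator $\cL_0^\rho$. By \eqref{eq:scale}, $\rho^\sigma W_\rho(z_{1/\rho})$ equals $P_{t-\tau}e(\tau,\cdot)(x,v)$ if $\tau<t$, and it is zero otherwise. Thus
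\[
u(z)-U(z)=2s\int_0^1\rho^\beta W_\rho(z_{1/\rho})\frac{\dd\rho}\rho .\qquad\text{Put}\qquad p(z)=2s\int_0^1\rho^\beta\pi_\rho(z_{1/\rho})\frac{\dd\rho}\rho .
\]
The coefficients of $\pi_\rho$ are bounded, and they are measurable in $\rho$ because they are given by derivatives of $W_\rho$. Since $\deg\pi_\rho<\beta$, the last integral converges, and $p$ is a polynomial of degree less than $\beta$. With $r=\|z\|$, \eqref{eq:onescale} gives
\begin{equation}\label{eq:integral}
|u-U-p|(z)\lesssim\int_0^1\rho^\beta\min\Big\{\Big(\frac r\rho\Big)^{\beta-\eps},\Big(\frac r\rho\Big)^{\beta+\eps}\Big\}\frac{\dd\rho}\rho\le\frac2\eps\,r^\beta .
\end{equation}
This proves the proposition.
\end{proof}

\subsection{Freezing the coefficients}\label{sec:freeze}
Let $f$ solve \eqref{eq:nondiv} or \eqref{eq:nonloc}, and write the equation as $\T f=\cL f+h$ in both cases. Let $Q_\delta(z_0)\subset Q_{7/8}$, suppose that $S=\sup_{Q_\delta(z_0)}M$ is finite, and let $\cL_0$ be $\cL$ with all coefficients frozen at $z_0$. We translate $z_0$ to the origin, and keep the names of $f$, $h$ and the coefficients.

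Take a smooth cut-off $0\le\chi\le1$ that equals $1$ on $Q_{\delta/2}$, vanishes on $H\setminus Q_{3\delta/4}$, and has derivatives $\lesssim_\delta1$. On $Q_{\delta/4}$ the function $g=(\T-\cL_0)(\chi f)$ is
\begin{equation}\label{eq:g}
g=h+(\cL-\cL_0)f+\cL_0\big((1-\chi)f\big).
\end{equation}
The last term is zero in the local case.

\begin{proposition}\label{prop:freeze}
If $\cL_0$ is admissible, then $\|f_{z_0}\|_\beta\lesssim_\delta D+S+[g]_{\sigma,Q_{\delta/4}}$.
\end{proposition}
\begin{proof}
Let $u=\chi f$. We have $\|u_z\|_{\kappa,V}\lesssim_\delta D+S$ for every $z\in H$. For $z\in Q_\delta$ this follows by multiplying the expansions of $\chi$ and $f$. For other $z$ it holds because $u_z$ vanishes on $V\cap Q_{\delta/4}$. Moreover $\T u=f\,\T\chi+\chi(\cL f+h)$. By \eqref{eq:opM} or \eqref{eq:opMloc}, $|\T u|+|\cL_0u|\lesssim_\delta D+S$ on $H$. Lemma~\ref{lem:poly} now gives $\|g\|_\sigma\lesssim_\delta D+S+[g]_{\sigma,Q_{\delta/4}}$. Apply Proposition~\ref{prop:pointwise} and then Lemma~\ref{lem:poly} again, noting that $u=f$ on $Q_{\delta/2}$.
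\end{proof}

\section{The pointwise approach: the local case}\label{sec:local}

\subsection{Non-divergence form}
Write $\cL=\sum_{|j|\le2}a_j\partial_v^j$. The frozen operators are admissible, and $M$ is bounded on $Q_{7/8}$ because $f$ is a classical solution. In the setting of Section~\ref{sec:freeze},
\[
g=h+\sum_{|j|\le2}\big(a_j-a_j(0)\big)\partial_v^jf\qquad\text{on }Q_{\delta/4} .
\]

\emph{Step 1: order $2+\alpha$.} By \eqref{eq:data} and \eqref{eq:opMloc}, $|g(z)-h(0)|\lesssim(D+S)\|z\|^\alpha$. Proposition~\ref{prop:freeze} with $\sigma=\alpha$ gives \eqref{eq:key}, and Lemma~\ref{lem:absorb} gives
\[
\|f_{z_0}\|_{2+\alpha}\lesssim D\qquad(z_0\in Q_{1/2}).
\]

\emph{Step 2: higher orders.} Let $\beta\in\{3+\alpha,\dots,m-1+\alpha\}$ and $\sigma=\beta-2>1$. Suppose that $\|f_z\|_{\beta-1}\lesssim D$ for $z\in Q_{\rho'}$, and let $\frac14\le\rho<\rho'\le\frac12$. We show that $\|f_{z_0}\|_\beta\lesssim D$ for $z_0\in Q_\rho$, with a constant that also depends on $\rho'-\rho$. Take $\delta$ from \eqref{eq:inclusion} and translate $z_0$ to the origin. By Lemma~\ref{lem:poly}, $S\lesssim D$.

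For $z\in Q_\delta$, let $p_z$ be the polynomial that expands $f_z$ to order $\beta-1$, and put $p=p_0$ and $r=\|z\|$. For $|w|\le r$, both $p(t,x,v+w)$ and $p_z(0,0,w)$ are within $CDr^{\beta-1}$ of $f(t,x,v+w)$. Their difference is a polynomial in $w$, so its derivatives at $w=0$ are controlled by scaling. Since $\beta-1>2$, we have $\partial_v^jp_z(0)=\partial_v^jf(z)$ for $|j|\le2$. Hence
\[
|\partial_v^jf(z)-\partial_v^jp(z)|\lesssim Dr^{\beta-1-|j|}\le Dr^{\sigma-1} .
\]
By \eqref{eq:data}, the function $a=a_j-a_j(0)$ satisfies $|a|\lesssim r$, and $|a-q|\lesssim r^\sigma$ for a polynomial $q$ with bounded coefficients. Therefore
\[
a\,\partial_v^jf-q\,\partial_v^jp=a\,(\partial_v^jf-\partial_v^jp)+(a-q)\,\partial_v^jp=O(Dr^\sigma).
\]
The terms of $q\,\partial_v^jp$ of degree at least $\sigma$ are also $O(Dr^\sigma)$, and $\|h\|_\sigma\lesssim D$ by \eqref{eq:data}. Thus $[g]_{\sigma,Q_{\delta/4}}\lesssim D$, and Proposition~\ref{prop:freeze} gives $\|f_{z_0}\|_\beta\lesssim D$.

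If $m>3$, apply Step 2 a total of $m-3$ times, lowering the radius from $\frac12$ to $\frac14$ in equal steps. This proves Theorem~\ref{thm:local} for \eqref{eq:nondiv}.

\subsection{Divergence form}
Equation \eqref{eq:div} is \eqref{eq:nondiv} with $B^j$ replaced by $B^j+\sum_i\partial_{v_i}A^{ij}$, which belongs to $C^{m-3+\alpha}_\ell(Q_1)$ by assumption. This completes the proof of Theorem~\ref{thm:local}.\qed

\section{The pointwise approach: the non-local case}\label{sec:nonlocal}

\subsection{The frozen symbol}
\begin{lemma}
Under \eqref{eq:K} and \eqref{eq:coer}, the operators $\cL_0=\cL_{K_{z_0}}$, $z_0\in Q_{7/8}$, are admissible with uniform constants.
\end{lemma}
\begin{proof}
We have $\Re\psi(\xi)=\frac12\int|1-e^{i\xi\cdot w}|^2K_{z_0}\dd w$, so $0\le\Re\psi(\xi)\lesssim|\xi|^{2s}$. By the triangle inequality,
\begin{equation}\label{eq:subadd}
\Re\psi(\xi')\le2\Re\psi(\xi)+C|\xi'-\xi|^{2s},\qquad|\xi'|^{2s}\ge\tfrac14|\xi|^{2s}-|\xi'-\xi|^{2s} .
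\end{equation}
Fix $\zeta\in C_c^\infty(B_1)$ with $\|\zeta\|_{L^2}=1$. For $r\le\frac18$ and $|\xi|\ge1/r$, put $\varphi(v)=r^{-d/2}\zeta(\frac{v-v_0}r)e^{i\xi\cdot v}$. With the unitary Fourier transform, $\mu=|\hat\varphi|^2\dd\xi'$ is a probability measure, and $\int|\xi'-\xi|^{2s}\dd\mu\lesssim r^{-2s}$.

Apply \eqref{eq:coer} at $(t_0,x_0)$ to the real and imaginary parts of $\varphi$, and add. If \eqref{eq:coer} is assumed for $\cL$ rather than for $\cL_0$, we also use that $|(\cL-\cL_0)\varphi|\lesssim r^\alpha|\xi|^{2s}r^{-d/2}$ on $B_r(v_0)$. This follows from \eqref{eq:K} and from \eqref{eq:op} rescaled to the length $1/|\xi|$. In either case Plancherel's theorem gives
\[
\int|\xi'|^{2s}\dd\mu\lesssim\int\Re\psi(\xi')\dd\mu+r^\alpha|\xi|^{2s}+1 .
\]
By \eqref{eq:subadd}, $|\xi|^{2s}\lesssim\Re\psi(\xi)+r^\alpha|\xi|^{2s}+r^{-2s}$. Fix $r$ so small that the middle term is absorbed. This proves \eqref{eq:symbol} for $|\xi|\ge1/r$, and for smaller $\xi$ it follows from $\Re\psi\ge0$.
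\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonlocal}}
Let $\sigma=\alpha$. Since $f$ is a classical solution, we can choose $\kappa>2s$ so that $M$ is bounded on $Q_{7/8}$. We estimate the three terms of \eqref{eq:g} for $z\in Q_{\delta/4}$. By \eqref{eq:K} and \eqref{eq:opM},
\[
|h(z)-h(0)|+|(\cL-\cL_0)f(z)|\lesssim(D+S)\|z\|^\alpha .
\]
For the third term put $F=(1-\chi)f$. As $F$ vanishes on $Q_{\delta/2}$,
\[
\cL_0F(z)-\cL_0F(0)=\int_{|w|\ge\delta/4}\big[F(t,x,v+w)-F(0,0,w)\big]K_{z_0}(w)\dd w .
\]
Now $(t,x,v+w)=(0,0,w)\circ(t,x-tw,v)$, and $\|(t,x-tw,v)\|\lesssim\|z\|^{\frac{2s}{1+2s}}(1+|w|)^{\frac1{1+2s}}$. Hence
\begin{equation}\label{eq:tail}
|f(t,x,v+w)-f(0,0,w)|\lesssim D\|z\|^\alpha(1+|w|)^{\frac\gamma{1+2s}} .
\end{equation}
The same difference for $\chi$ is $\lesssim_\delta|t|+|x|+|v|\lesssim\|z\|^\alpha$. Since $\frac\gamma{1+2s}<2s$, \eqref{eq:moments} gives $|\cL_0F(z)-\cL_0F(0)|\lesssim_\delta D\|z\|^\alpha$.

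Thus $[g]_{\alpha,Q_{\delta/4}}\lesssim_\delta D+S$, and Proposition~\ref{prop:freeze} gives \eqref{eq:key} with $\beta=2s+\alpha$, whenever $Q_\delta(z_0)\subset Q_{7/8}$.

So far the constant depends on $\kappa$, which was chosen according to $f$. But \eqref{eq:key} shows that $\|f_{z_0}\|_\beta$ is bounded on $Q_{3/4}$. By Lemma~\ref{lem:poly}, $M$ is then bounded on $Q_{3/4}$ for every choice of $\kappa$. We may therefore repeat the argument for cylinders in $Q_{3/4}$ with $\kappa=s+\frac12\min(2,\beta)$, and Lemma~\ref{lem:absorb} finishes the proof.\qed

\appendix
\section{Integer exponents}\label{app}

The case $2s+\alpha\in\{1,2\}$ does occur, for instance for $(s,\gamma)=(\frac25,\frac9{20})$ and for $(s,\gamma)=(\frac34,\frac56)$.

\begin{proposition}
Assume the hypotheses of Theorem~\ref{thm:nonlocal}, except that now $\beta=2s+\alpha\in\{1,2\}$.
\begin{enumerate}
\item[(i)] The estimate of the theorem is false for $\cL=-(-\Delta_v)^s$, even for smooth solutions and with $Q_{1/4}$ on the left.
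\item[(ii)] There is $\delta=\delta(s)>0$ such that for each $z_0\in Q_{1/4}$ some polynomial $p$ of degree less than $\beta$ satisfies
\[
|f(z_0\circ z)-p(z)|\lesssim D\|z\|^\beta\log\frac2{\|z\|}\qquad(z\in Q_\delta).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We use the classical lacunary sums
\[
f_n=\sum_{j=1}^n2^{-j\beta}\cos\Big(2^jv_1-\frac{\beta\pi}2\Big),\qquad h_n=\sum_{j=1}^n2^{-j\alpha}\cos\Big(2^jv_1-\frac{\beta\pi}2\Big).
\]
They satisfy $\T f_n=-(-\Delta_v)^sf_n+h_n$. For $0<a<1$ we have $\sum_{j\ge1}2^{-ja}\min(1,2^jr)\lesssim r^a$. So $h_n$ is bounded in $C^\alpha_\ell$ and $f_n$ is bounded in $C^\gamma_\ell$, uniformly in $n$. But $\partial_{v_1}^\beta f_n(0)=n$, and therefore $\|f_n\|_{C^\beta_\ell(Q_{1/4})}\ge n/\beta!$.

(ii) The proof of Theorem~\ref{thm:nonlocal} with a slightly smaller $\gamma$ gives $M\lesssim D$ on $Q_{1/2}$, for a fixed $\kappa>2s$. The condition $\beta\notin\N$ was used only to have $\lceil\beta\rceil>\beta$ in Lemma~\ref{lem:onescale}. Without it, \eqref{eq:onescale} holds with $\beta$ in place of $\beta+\eps$, and the integral in \eqref{eq:integral} is $\lesssim r^\beta\log(2/r)$. The bound $\|g\|_\alpha\lesssim_\delta D+S$ from Sections~\ref{sec:freeze} and~\ref{sec:nonlocal} is unchanged. We apply it on a cylinder of fixed size contained in $Q_{1/2}$, where $S\lesssim D$.
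\end{proof}

\end{document}
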